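\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tz}{\mathbf{T}_0}
\newcommand{\MID}{\mathbf{MID}}
\newcommand{\UMID}{\mathbf{UMID}}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\CA}{\Pi^1_2\text{-}\mathbf{CA}}
\newcommand{\AC}{\Sigma^1_2\text{-}\mathbf{AC}}
\newcommand{\KPb}{\mathbf{KP}\beta}
\newcommand{\N}{\mathsf{N}}
\newcommand{\HJ}{\mathsf{HJ}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\begin{document}

\title[A semantics for monotone inductive definitions]{An applicative semantics for monotone inductive definitions, $\Pi^1_2$-Comprehension and Bar Induction}
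\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strength of Feferman's system $\Tz$ of Explicit Mathematics, with classical logic and unrestricted induction, extended with least fixed points of monotone operations. The question was raised by Feferman in 1982.

With the uniform fixed point principle, $\Tz$ proves the same $\Pi^1_3$ sentences as $\Pi^1_2$-comprehension with bar induction. With the non-uniform principle, its second order part is axiomatized by bar induction and the statement that every real $P$ lies in a $\beta$-model of $\Sigma^1_2$-choice and of $\Pi^1_2$-comprehension with parameter $P$.

The upper bounds use a transfinitely generated universe of codes like that of Maietti, Maschio and Rathjen [Log.\ Methods Comput.\ Sci.\ 17(2:21), 2021]. The lower bounds use no ordinal analysis.
\end{abstract}
\maketitle

\section{Introduction}

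The inductive definitions admitted in the usual constructive foundations are strictly positive. This is so for the well-founded trees of type theory, for the inductive covers of Formal Topology, and for the accessible parts of Feferman's system $\Tz$ \cite{F75,F79}. Their strength is well understood. The theories $\Tz$, $\mathbf{CZF+REA}$ and the type theory with inductive covers of \cite{MMR} are all equivalent to $\AC+\BI$, second order arithmetic with $\Sigma^1_2$-choice and bar induction \cite{JP,J83,GR,MMR}.

In ordinary mathematics, however, one forms least fixed points of arbitrary monotone maps. In $\Tz$ classes are given by names on which operations act, so the general principle can be stated directly. Let $x,y$ range over names, and let $\subseteq$ compare the classes named. Write $\mathrm{Mon}(f)$ if $f$ takes names to names and $x\subseteq y$ implies $fx\subseteq fy$. Write $\mathrm{Lfp}(f,x)$ if $x$ is a name, $fx\subseteq x$, and $x\subseteq y$ whenever $fy\subseteq y$. The principle has a plain form and a form with a new constant $\mathsf{lfp}$:
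\[\tag{$\MID$} \mathrm{Mon}(f)\rightarrow\exists x\,\mathrm{Lfp}(f,x),\]
\[\tag{$\UMID$} \mathrm{Mon}(f)\rightarrow\mathrm{Lfp}(f,\mathsf{lfp}\,f).\]
Their restrictions to classes of natural numbers are called $\MID_\N$ and $\UMID_\N$.

Feferman asked for the strength of $\Tz+\MID$ in \cite{F82}. Takahashi \cite{Tak} interpreted it in $\CA+\BI$, and Rathjen \cite{R96} showed that with classical logic it is stronger than $\Tz$. Exact results followed for two fragments of $\Tz$ in which induction on accessible parts is restricted to classes. Over these fragments, Gla\ss, Rathjen and Schl\"uter \cite{GRS} measured $\MID$ by $\Sigma^1_2$-choice with parameter-free $\Pi^1_2$-comprehension. Rathjen \cite{R98,R99} showed that $\UMID_\N$ gives them the strength of $\CA_0$ and of $\CA$, and Tupailo \cite{Tup} extended the first of these two results to intuitionistic logic. For the full theory $\Tz+\UMID_\N$ the upper bound $\CA+\BI$ is known; see \cite{R99} and the surveys \cite{R02,R17}. To our knowledge the exact strength of the unrestricted theories has remained open.

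We determine it for both principles, with classical logic.
\begin{itemize}
\item $\Tz+\UMID$, $\Tz+\UMID_\N$ and $\CA+\BI$ prove the same $\Pi^1_3$ sentences (Theorem~\ref{mainU}).
\item $\Tz+\MID$, $\Tz+\MID_\N$ and $\BI+\St$ prove the same sentences of second order arithmetic (Theorem~\ref{mainM}).
\end{itemize}
Here $\St$ says that every real $P$ lies in a countable $\beta$-model of $\Sigma^1_2$-choice and of $\Pi^1_2$-comprehension with $P$ as the only set parameter. It follows that the pattern of \cite{GRS} does not extend to full induction: $\Tz+\MID$ proves the consistency of $\AC+\BI$ with parameter-free $\Pi^1_2$-comprehension.

Our model for the upper bounds resembles that of Maietti, Maschio and Rathjen \cite{MMR}, which builds on \cite{GR}. Functions are mere programs. The codes of sets are generated by transfinite recursion, with one clause for each constructor, and a coherence lemma shows that the extension of a code never changes. Collection closes the universe under the constructors, and the recursion theorem supplies the eliminators.

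A monotone operation is not a constructor of this kind. It has to be run on names for the stages of its own iteration, and it can inspect those names. We therefore let programs contain atoms, which carry reals that a program cannot read, and we add a clause whose premises form a whole transfinite iteration. Finite supports and traces were used for $\MID$ in \cite{Tak,GRS}. Here they are combined with a renaming lemma that covers the new clause and so yields $\UMID$ for arbitrary classes.

Both lower bounds begin by reducing non-monotone to monotone induction, an idea of Harrington and Kechris \cite{HK} brought to Explicit Mathematics in \cite{R96}. For $\UMID$, the main observation is that a non-monotone iteration solves the functional interpretation of $\Pi^1_2$-comprehension, while the recursion theorem solves that of bar induction. Functional interpretations relative to non-constructive operators are treated in \cite{AF,Burr}. The closest precedent is Sato's ordinal-free lower bound for classical $\Tz$ \cite{Sato}. For $\MID$ we prove a form of Gandy's selection theorem \cite{Gandy} inside $\Tz$.

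The upper bounds hold a fortiori for intuitionistic logic. The lower bounds use classical logic, and we do not settle their intuitionistic versions.

\section{The extensions of $\Tz$ with monotone inductive definitions}

We first recall $\Tz$. Its language has a partial application, a predicate $\N$, a predicate ``$a$ is a name'' and a relation $x\eps a$. The logic is classical and the axioms are the following.
\begin{enumerate}
\item \emph{Applicative axioms.} These are the axioms of a partial combinatory algebra with pairing, zero, successor, predecessor and definition by numerical cases, with induction on $\N$ for all formulas. They give $\lambda$-abstraction and the recursion theorem.
\item \emph{Elementary comprehension.} For names $a,b$ and any $f$, the terms $\mathsf{nat}$, $\mathsf{id}$, $\mathsf{co}(a)$, $\mathsf{int}(a,b)$, $\mathsf{dom}(a)$, $\mathsf{inv}(f,a)$ name respectively $\N$, the diagonal, the complement, the intersection, $\{x\mid\exists y\,(x,y)\eps a\}$ and $\{x\mid fx\eps a\}$.
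\item \emph{Join.} If $a$ is a name and $fx$ is a name for all $x\eps a$, then $\mathsf j(a,f)$ names $\{(x,y)\mid x\eps a\wedge y\eps fx\}$.
\item \emph{Inductive generation.} For names $a,b$, call a property \emph{progressive} if it holds of $x\eps a$ whenever it holds of all $y\eps a$ with $(y,x)\eps b$. Then $\mathsf i(a,b)$ names a progressive class, and every progressive formula holds of all its elements.
\end{enumerate}
By (2), a name for any class defined by an elementary formula can be computed from the parameters \cite{FJ}. An elementary formula is one which does not mention the name predicate and has only name parameters to the right of $\eps$.

A \emph{real} is a name of a subclass of $\N$, and equality of reals always means having the same elements. Second order arithmetic is read in $\Tz$ with set variables ranging over reals. An \emph{operator} is an operation which takes reals to reals and respects equality. The principles $\MID_\N$ and $\UMID_\N$ give each monotone operator a least closed real. They follow from $\MID$ and $\UMID$ on replacing $f$ by $\lambda x.f(\mathsf{int}(x,\mathsf{nat}))$.

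Join turns a family of reals, given by an operation on a class of numbers, into a single real. We may therefore quantify over the index of such a family in arithmetical definitions, and we do so without comment. We write
\[X_n=\{k\mid\langle n,k\rangle\in X\},\qquad X^+=\{0\}\cup\{k+1\mid k\in X\},\qquad X^-=\{k\mid k+1\in X\}.\]

Inductive generation gives an operator $\mathsf W$ taking a relation on $\N$ to its accessible part. Hence $\Tz$ proves induction along well-founded relations for all formulas. From $\mathsf W$ and arithmetical comprehension we get the hyperjump operator $\HJ$, where $\HJ(X)$ is the set of indices of well-founded trees primitive recursive in $X$. We use these standard facts \cite[V.1, VII.1, VII.2]{Sim}.
\begin{itemize}
\item Each $\Pi^1_1$ formula $\pi(\vec n,X)$ is equivalent to $h(\vec n)\in\HJ(X)$ for a primitive recursive $h$.
\item $\HJ(X)$ is nonempty and computes $X$ uniformly.
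\item A countable family of reals closed under $\oplus$, Turing reducibility and $\HJ$ is a $\beta$-model. That is, $\Pi^1_1$ formulas are absolute for it.
\end{itemize}

\subsection{Non-monotone iterations}

Fix an operator $\Gamma$, not necessarily monotone. We want to build a real $S$ one column at a time. At each step we copy into $S$ the first nonempty column of $\Gamma(S)$ whose place in $S$ is still empty. The history of this process is recorded as follows.

Identify $\N$ with $\N\times\N\times\{0,1\}$, and view a real $R$ as a table whose \emph{row} $n$ consists of its triples $(n,k,i)$. Let $\dom R$ be the set of indices of nonempty rows. Call $R$ \emph{consistent} if it never contains both $(n,k,0)$ and $(n,k,1)$. Put
\[m\prec_R n\iff(n,2m,1)\in R,\qquad \st(R)=\{\langle n,k\rangle\mid(n,2k+1,1)\in R\}.\]
We call $\st(R)$ the \emph{state} of $R$. Let $R^{<n}$ consist of the rows $m\prec_Rn$, and let $R^{\le n}$ consist of these and row $n$.

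\begin{definition}
Let $n$ be least such that $n\notin\dom R$ and $\Gamma(\st(R))_n\neq\emptyset$. Then $\nxt(R)$ is the table whose only row is row $n$, holding the graph of the characteristic function of $\dom R\oplus\Gamma(\st(R))_n$. If there is no such $n$, then $\nxt(R)=\emptyset$. We put $R'=R\cup\nxt(R)$.

A table $R$ is a \emph{run} of $\Gamma$ if $\prec_R$ is a well-ordering of $\dom R$ and, for each $n\in\dom R$, row $n$ of $R$ is $\nxt(R^{<n})$.
\end{definition}

Initial segments of a run $R$ are runs, and so is $R'$.

\begin{lemma}[$\Tz$]\label{runs}\leavevmode
\begin{enumerate}
\item Of two runs, one is an initial segment of the other. Hence the union of a family of runs is a run.
\item There is an operator $g$, obtained uniformly from $\Gamma$, such that $g(R)$ is always a run, and is the largest run contained in $R$ when $R$ is consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
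(1) For runs $R,T$, the set of $n\in\dom R\cap\dom T$ with $R^{\le n}=T^{\le n}$ determines a common initial segment $C$. If $C$ were proper in both, the following row would be $\nxt(C)$ in both, and would belong to $C$.

(2) Using $\mathsf W$, $\nxt$ and join, form the set of $n$ such that $R^{\le n}$ is a run. Let $g(R)$ be the union of these runs. Suppose that $R$ is consistent and $T\subseteq R$ is a run. Each nonempty row of $T$ is the graph of a total function, so it equals the corresponding row of $R$. Thus $T^{\le n}=R^{\le n}$ for $n\in\dom T$, and $T\subseteq g(R)$.
\end{proof}

\begin{prop}\label{largest}
$\Tz+\MID_\N$ proves that every operator $\Gamma$ has a largest run $R$. Its state $S$ satisfies
\[S_n=\Gamma(\st(R^{<n}))_n\ne\emptyset\quad(n\in\dom R),\qquad S_n=\Gamma(S)_n=\emptyset\quad(n\notin\dom R).\]
In $\Tz+\UMID_\N$ there is an operation computing $S$ from $\Gamma$. It gives equal results on operators with equal values.
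\end{prop}
\begin{proof}
For $m\in\N$ define an operator $\Theta_m$. If $X$ is inconsistent, let $\Theta_m(X)=\N$. Otherwise let $\Theta_m(X)$ be the run $g(X)'$, with all rows after $m$ removed in case $m$ is in its domain.

If $X\subseteq Y$ are consistent, then $g(X)$ is an initial segment of $g(Y)$. So $g(X)'$ is an initial segment of $g(Y)'$, and this remains true after cutting at $m$. Hence $\Theta_m$ is monotone. Let $L$ be the least closed real of the monotone operator $\Theta$ given by $\Theta(X)_m=\Theta_m(X_m)$, and put $R=\bigcup_mg(L_m)$. This is a run.

Let $T$ be any run and $m\in\dom T$. The real with column $m$ equal to $T$ and all other columns equal to $\N$ is closed under $\Theta$. So $L_m\subseteq T$, and $L_m$ is consistent. Suppose $m\notin\dom g(L_m)$. Then $g(L_m)$ is a proper initial segment of $T$, so $g(L_m)'$ is strictly longer, and the cut at $m$ removes nothing from it. Thus $g(L_m)'=\Theta_m(L_m)\subseteq L_m$, against Lemma~\ref{runs}(2). Therefore $\dom T\subseteq\dom R$, and $T$ is an initial segment of $R$.

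In particular $R'=R$, which gives the displayed equations. With $\UMID_\N$ every step of the construction is an operation. The last claim holds because the notion of run depends only on the values of $\Gamma$.
\end{proof}

\section{The fragments of second order arithmetic}

We now describe the theories used as measures, following \cite{Sim}. The theory $\BI$ consists of $\mathbf{ACA}_0$ and induction along well-founded relations for all formulas. The theory $\CA+\BI$ adds comprehension for $\Pi^1_2$ formulas with arbitrary parameters. We write $\CA(P)$ for comprehension for $\Pi^1_2$ formulas whose only set parameter is $P$. The remaining axiom is
\[\tag{$\St$}\text{every real $P$ lies in a countable coded $\beta$-model of }\AC_0+\CA(P).\]

It is convenient to reason in these theories with sets, represented by well-founded trees. Over $\BI$ this interpretation validates Foundation for all formulas and preserves the meaning of second order sentences. It matches $\Sigma_1$ formulas about numbers and reals with $\Sigma^1_2$ formulas.

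Let $\KPb$ be Kripke--Platek set theory with Infinity and the axiom that well-founded relations have rank functions. In $\KPb$ the accessible part of a relation is a set, and it has a $\Sigma_1$ definition by means of its rank function. The tree interpretation turns a $\beta$-model of $\AC_0$ into a transitive model of $\KPb$, and $\CA_0$ proves $\AC_0$. So the results of \cite[VII.3, VII.6]{Sim} give the following.

\begin{prop}\label{sets}\leavevmode
\begin{enumerate}
\item In $\CA+\BI$, the universe of sets satisfies $\KPb$ and $\Sigma_1$-Separation.
\item In $\BI+\St$, every real $P$ belongs to a transitive model $B$ of $\KPb$ which contains all subsets of $\omega$ that are $\Sigma_1$-definable over $B$ from $P$. Every set, being coded by a real, belongs to such a model.
\end{enumerate}
\end{prop}

\section{An interpretation of the fixed point principles by generated codes}

In this section we work in one of the two set theories of Proposition~\ref{sets}. We call them the \emph{uniform case} and the \emph{non-uniform case}.

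For each $r\subseteq\omega$ take an $\omega$-sequence of \emph{atoms carrying $r$}. Take also \emph{blank atoms} $\Box_0,\Box_1,\dots$, which carry nothing. A \emph{permutation} is a permutation of the atoms that moves only finitely many. It need not respect what they carry.

The class $V$ of \emph{values} is the usual term model over the atoms. Values are the finite expressions built from atoms, numerals and constants by three means: pairing, applying a combinator to fewer arguments than its equation needs, and applying a naming constant to one argument. The naming constants are those of $\Tz$, together with $\mathsf{lfp}$ and a new constant $\mathsf{tab}$. Application is the least partial operation that forms these expressions and obeys the equations of the combinators. It satisfies the applicative axioms. It commutes with permutations, and $\at(uv)\subseteq\at(u)\cup\at(v)$, where $\at(u)$ is the set of atoms in $u$.

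For a finite set $F$ of atoms, let $V_F$ be the set of values whose atoms are blank or in $F$. Every value can be moved into $V_F$ by a permutation fixing $F$ pointwise. So a class $X\subseteq V$ invariant under these permutations is determined by its \emph{trace} $X\cap V_F$. If the trace is a set, we call $X$ \emph{$F$-symmetric}. We handle such classes as sets, through their traces.

Complements, intersections, domains and inverse images under a value preserve symmetry, with $F$ enlarged by the atoms involved. They are $\Delta_1$ operations on traces. For domains, note that if $x\in V_F$ and $(x,y)\in X$, then $y$ can be moved into $V_F$ while fixing $F$ and $x$.

Symmetric classes can also be coded by reals. Enumerate the values in $V_\emptyset$ as $p_0,p_1,\dots$. For a list $\vec a=a_0,\dots,a_{l-1}$ of distinct atoms, let $\sigma$ range over the permutations with $\sigma\Box_i=a_i$ for $i<l$. Put
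\[K(r,\vec a)=\{\sigma p_k\mid k\in r,\ \sigma\text{ as above}\},\qquad\code_{\vec a}(X)=\{k\mid\sigma p_k\in X\}.\]
If $X$ is $\vec a$-symmetric, its code does not depend on $\sigma$, and $K(\code_{\vec a}(X),\vec a)=X$.

For a value $f$, let $\vec a$ list its atoms in order of first occurrence. For an $\at(f)$-symmetric $X$ we define
\[t_f(X)=\mathsf{tab}(b,\vec a),\]
where $b$ is the first atom outside $\at(f)$ carrying $\code_{\vec a}(X)$.

\begin{definition}\label{names}
We generate the relation ``$t$ names $X$ at stage $\alpha$'', where $F=\at(t)$ and $X$ is $F$-symmetric. In each clause the premises are required at stages below $\alpha$, and $[u]$ is the class named by $u$ in the premise.
\begin{enumerate}
\item $\mathsf{nat}$ and $\mathsf{id}$ name the numerals and the diagonal. If $b$ carries $r$ and $\vec a$ is a list of distinct atoms, $\mathsf{tab}(b,\vec a)$ names $K(r,\vec a)$.
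\item If $a,b$ are names, then $\mathsf{co}(a)$, $\mathsf{int}(a,b)$, $\mathsf{dom}(a)$ and $\mathsf{inv}(f,a)$ name the classes prescribed by their axioms.
\item Suppose $a$ is a name and $fx$ is a name for all $x\in[a]\cap V_F$. Then $\mathsf j(a,f)$ names the least $F$-symmetric class containing
\[\{(x,y)\in V_F\mid x\in[a],\ y\in[fx]\}.\]
\item If $a,b$ are names, $\mathsf i(a,b)$ names the least $F$-symmetric class containing the accessible part of the relation $[b]$ on the set $[a]\cap V_F$.
\item (Uniform case only.) Let $(X_\xi)_{\xi\le\delta}$ be $F$-symmetric classes, and write $X_{<\xi}=\bigcup_{\eta<\xi}X_\eta$. Suppose that $f\,t_f(X_{<\xi})$ names $X_\xi$ for all $\xi\le\delta$, and that $\delta$ is the first ordinal with $X_\delta\subseteq X_{<\delta}$. Then $\mathsf{lfp}\,f$ names $X_{<\delta}$.
\end{enumerate}
Formally, a \emph{derivation} is a set of triples $(\alpha,t,X)$, each justified by a clause from triples in the set with smaller ordinals. We say that $t$ \emph{names} $X$ if some $(\alpha,t,X)$ lies in a derivation. This relation is $\Sigma_1$.
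\end{definition}

\begin{remark}
The blank atoms keep join under control. A symmetric class containing all atoms that carry reals also contains blanks, and $\mathsf{tab}(b,\vec a)$ is not a name when $b$ is blank. So one cannot join all reals into one class. In exchange, we must show that testing $f$ on $V_F$ in clause (3) is enough.
\end{remark}

\begin{lemma}\label{coh}
A value names at most one class, and the naming relation is closed under the clauses. In the non-uniform case, if $B$ is a transitive model of $\KPb$ and $t\in B$ names $X$, then $B$ contains a derivation of this.
\end{lemma}
\begin{proof}
Uniqueness is proved by induction on stages. The form of $t$ determines the clause, and the classes in the premises determine $X$. In clause (5) they do so by a side induction on $\xi$.

In $\KPb$, closure follows by collecting derivations of the set of premises and adding a triple above their union. This settles the uniform case.

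In the non-uniform case, the premises for $t\in B$ concern values in $V_{\at(t)}\subseteq B$. Naming inside $B$ is closed under the clauses, and their outcomes are absolute. So the last claim follows by induction on stages. Closure in the universe follows by choosing $B$ with $t\in B$.
\end{proof}

From now on $[t]$ is the class named by $t$. A permutation is \emph{faithful on $t$} if it sends each atom of $t$ that carries a real to an atom carrying the same real. It may send blanks anywhere.

\begin{lemma}\label{rename}
Let $t$ be a name.
\begin{enumerate}
\item If $t=\mathsf i(a,b)$, then $[t]$ is the least progressive class.
\item If $t=\mathsf j(a,f)$, then $fx$ is a name for every $x\in[a]$, and $[t]=\{(x,y)\mid x\in[a],\ y\in[fx]\}$.
\item If $\pi$ is faithful on $t$, then $\pi t$ names $\pi[t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=\at(t)$.

(1) If a permutation fixing $F$ takes one element of $V_F$ to another, so does a permutation of the blanks outside $F$. The latter preserves the accessible part in clause (4) and its rank function. Hence the rank extends invariantly to $[t]$. Any pair of values can be moved into $V_F$. It follows that $[t]$ is progressive, and that each predecessor in $[a]$ of an element of $[t]$ lies in $[t]$ and has smaller rank. By Foundation, $[t]$ is contained in every definable progressive class.

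We prove (2) and (3) together by induction on the stage of $t$. For clauses (1) and (2) of Definition~\ref{names}, claim (3) holds because the operations involved commute with $\pi$. For clause (4) it follows from (1), applied to $t$ and to $\pi t$.

Let $t=\mathsf j(a,f)$, let $\pi$ be faithful on $t$, and let $x\in[a]$. Write $x=\sigma x_0$ with $x_0\in[a]\cap V_F$ and $\sigma$ fixing $F$. All non-blank atoms of $fx_0$ lie in $F$, so $\sigma$ and $\pi\sigma$ are faithful on $fx_0$. By the induction hypothesis, $fx$ names $\sigma[fx_0]$, and
\[\tag{$*$}(\pi f)(\pi x)\ \text{ names }\ \pi\sigma[fx_0]=\pi[fx].\]
Put $J=\{(x,y)\mid x\in[a],\ y\in[fx]\}$. Applying $(*)$ to permutations fixing $F$ shows that $J$ is $F$-symmetric. Its trace is the set in clause (3), so $J=[t]$. For general faithful $\pi$, the value $\pi a$ names $\pi[a]$. So $(*)$ provides the premises of clause (3) for $\pi t$, and the resulting class is $\pi J$.

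Let $t=\mathsf{lfp}\,f$, with sequence $(X_\xi)_{\xi\le\delta}$, and fix $\xi$. Since $\code_{\pi\vec a}(\pi X)=\code_{\vec a}(X)$, we have
\[t_f(X_{<\xi})=\mathsf{tab}(b,\vec a),\qquad t_{\pi f}(\pi X_{<\xi})=\mathsf{tab}(c,\pi\vec a),\]
where $b\notin F$ and $c\notin\pi F$ carry the same real. Choose $\rho$ agreeing with $\pi$ on $F$ and sending $b$ to $c$. It is faithful on $f\,t_f(X_{<\xi})$. So $(\pi f)\,t_{\pi f}(\pi X_{<\xi})$ names $\rho X_\xi$, which equals $\pi X_\xi$ because $X_\xi$ is $F$-symmetric. Thus clause (5) applies to $\pi t$ with the sequence $(\pi X_\xi)_{\xi\le\delta}$.
\end{proof}

\begin{theorem}\label{upper}
$\Tz+\UMID$ is interpretable in $\CA+\BI$, and $\Tz+\MID$ is interpretable in $\BI+\St$. Both interpretations preserve the sentences of second order arithmetic.
\end{theorem}
\begin{proof}
Individuals are values, $\N$ is the set of numerals, and $x\eps t$ means that $t$ is a name and $x\in[t]$. The axioms of $\Tz$ hold by Lemmas~\ref{coh} and \ref{rename} and Foundation. Each named class of numerals is a set, and each set of numerals has a name $\mathsf{tab}(b,\langle\rangle)$. So second order sentences keep their meaning.

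Assume $\mathrm{Mon}(f)$, and let $F=\at(f)$, listed as $\vec a$. We claim that $[f\,t_f(Y)]$ is $F$-symmetric whenever $Y$ is. Given $\pi$ fixing $F$, choose an atom $c$ which carries $\code_{\vec a}(Y)$ and is not moved by $\pi$. Then $\mathsf{tab}(c,\vec a)$ also names $Y$. By monotonicity $[f\,t_f(Y)]=[f\,\mathsf{tab}(c,\vec a)]$, and $\pi$ fixes all atoms of the latter name. This proves the claim.

Let $P$ code the finitely many reals carried by atoms of $f$. In the uniform case let $B$ be the universe. In the non-uniform case take $B$ from Proposition~\ref{sets}(2). By Lemma~\ref{coh}, the map $Y\mapsto[f\,t_f(Y)]$ is a total function on the $F$-symmetric classes with trace in $B$, and it is $\Sigma_1$ over $B$ in $P$. So $\Sigma$-recursion in $B$ defines
\[X_\xi=[f\,t_f(X_{<\xi})]\]
for all ordinals $\xi$ of $B$. The set $\{k\mid\exists\xi\;k\in\code_{\vec a}(X_\xi)\}$ is $\Sigma_1$ over $B$ in $P$, hence belongs to $B$. By $\Sigma$-Collection in $B$ there is a least $\delta$ with $X_\delta\subseteq X_{<\delta}$.

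Every name of $X_{<\delta}$ is therefore closed under $f$. If $y$ is any closed name, then $X_\xi\subseteq[y]$ for all $\xi$, by induction and monotonicity. So $t_f(X_{<\delta})$ witnesses $\MID$. In the uniform case, clause (5) shows that $\mathsf{lfp}\,f$ names $X_{<\delta}$.
\end{proof}

\section{A functional interpretation of $\CA+\BI$ with uniform fixed points}

We turn to the converse for $\UMID_\N$. Consider the finite types over one ground type $\iota$. In $\Tz$ define $x=_\iota y$ to mean that $x,y$ are equal reals, and put
\[f=_{\sigma\to\tau}g\iff\forall x,y\,(x=_\sigma y\rightarrow fx=_\tau gy).\]
A \emph{functional} of type $\tau$ is an $f$ with $f=_\tau f$. Functionals are closed under typed $\lambda$-abstraction and application. Each type has the form $\vec\tau\to\iota$, and so contains $\lambda\vec w.\emptyset$. For arithmetical $\theta$, definition by cases is the functional
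\[\lambda\vec z\,f\,g\,\vec w.\ \{k\mid(\theta(\vec z)\wedge k\in f\vec w)\vee(\neg\theta(\vec z)\wedge k\in g\vec w)\}.\]

We represent a number by any real having it as minimum, with $\min\emptyset=0$. Suppose $A$ is a real and $gj$ is a functional of type $\tau$ for each $j\in A$. Join gives a functional of type $\iota\to\tau$,
\[\mathsf{glue}(A,g)=\lambda m\,\vec w.\ \{k\mid\exists j\in A\,(j=\min m\wedge k\in gj\vec w)\}.\]
Its value at $m$ equals $g(\min m)$ when $\min m\in A$. Equal reals $A$ and pointwise equal families $g$ give equal results.

Let $\mathcal L$ be the one-sorted first order language with the following symbols: a relation symbol for each arithmetical formula $\theta(\vec X)$, a function symbol for each arithmetical comprehension term $\{n\mid\theta(n,\vec X)\}$, and the function symbol $\mathsf W$. Each function symbol denotes a functional. Second order formulas are translated into $\mathcal L$ by reading each number variable as the minimum of a set variable.

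Let $\mathcal U$ be the set of universal $\mathcal L$-sentences which $\Tz$ proves about reals. Comprehension terms are Skolem functions for number quantifiers. So $\mathcal U$ proves that the translation of each arithmetical formula is equivalent to the corresponding atomic formula. Hence $\mathcal U$ proves $\mathbf{ACA}_0$, and also that $\mathsf W(X)$ is the least set progressive for $X$. By means of $\HJ$, it then proves every $\Pi^1_1$ formula equivalent to a quantifier-free one.

We use Shoenfield's interpretation \cite[\S8.3]{Sh}. It assigns to each formula $\varphi$, written with $\neg,\vee,\forall$, an expression $\forall x\exists y\,\varphi_S(x,y)$. Here $x,y$ are tuples of typed variables and $\varphi_S$ is quantifier-free. Atomic formulas are unchanged, and the other clauses are
\begin{align*}
\neg\varphi&\ \mapsto\ \forall Y\exists x\,\neg\varphi_S(x,Yx),\\
\varphi\vee\psi&\ \mapsto\ \forall x,u\,\exists y,v\,(\varphi_S(x,y)\vee\psi_S(u,v)),\\
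\forall z\,\varphi&\ \mapsto\ \forall z,x\,\exists y\,\varphi_S(x,y).
\end{align*}
Call $\varphi(\vec z)$ \emph{valid} if $\Tz+\UMID_\N$ proves that there are functionals $t$ with $\varphi_S(x,t\vec zx)$ for all reals $\vec z$ and all functionals $x$.

Shoenfield's soundness theorem says that validity is preserved by classical first order logic. Its proof needs only typed $\lambda$-abstraction, an element of each type, and definition by cases on quantifier-free formulas. We have checked all three. The sentences of $\mathcal U$ are trivially valid, so two schemes remain.

\begin{lemma}\label{validCA}
Every instance of $\Pi^1_2$-comprehension is valid.
\end{lemma}
\begin{proof}
Over $\mathcal U$ a $\Sigma^1_2$ formula has the form $\exists Y\,q(n,Y)$ with $q$ quantifier-free. We suppress parameters. Comprehension for it, and hence for its negation, follows from
\[\exists S\,\forall n\,\forall Y\,\big[(S_n\neq\emptyset\rightarrow q(n,(S_n)^-))\wedge(q(n,Y)\rightarrow S_n\neq\emptyset)\big].\]
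The interpretation of this formula asks for a functional which, given the parameters and $H,F$ of type $\iota\to\iota$, returns an $S$ satisfying the bracket at $n=\min HS$ and $Y=FS$.

Define an operator $\Gamma$ as follows. If $q(\min HX,FX)$ holds, let $\Gamma(X)$ have $(FX)^+$ in column $\min HX$ and nothing else. Otherwise let $\Gamma(X)=\emptyset$. Let $S$ be the state of the largest run of $\Gamma$. By Proposition~\ref{largest}, $S$ is a functional of $H$, $F$ and the parameters.

Every nonempty column $S_n$ is column $n$ of a value of $\Gamma$, so it has the form $Y^+$ with $q(n,Y)$. This gives the first conjunct. If $q(\min HS,FS)$ holds, then column $\min HS$ of $\Gamma(S)$ is nonempty, and hence so is that of $S$. This gives the second.
\end{proof}

\begin{lemma}\label{validBI}
Every instance of bar induction is valid.
\end{lemma}
\begin{proof}
Let $m\prec n$ be the atomic formula $\langle m,n\rangle\in X\wedge n\in\mathsf W(X)$. In $\Tz$ we have induction along $\prec$ for all formulas. Moreover $\mathcal U$ proves that $\prec$ is the relation $X$ when $X$ is well-founded. So it suffices to show, for $\varphi$ depending on $n$ only through its minimum, that validity is preserved by the rule
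\[\frac{(\forall m\prec n)\,\varphi(m)\rightarrow\varphi(n)}{\varphi(n)}.\]
The scheme for $\psi$ then follows by taking for $\varphi(n)$ the formula ``if $\psi$ is progressive for $\prec$, then $\psi(n)$''.

Let $\varphi(n)$ have interpretation $\forall x\exists y\,\theta(n,x,y)$. The premise is interpreted by
\[\forall Y,x\ \exists m,u,y\ \big[(m\prec n\wedge\neg\theta(m,u,Ymu))\vee\theta(n,x,y)\big].\]
Let $\vec z$ list $X$ and the other parameters. Validity of the premise gives a functional $G$ such that
\[\tag{$**$}(\forall m\prec n)\,\forall u\,\theta(m,u,Ymu)\ \rightarrow\ \forall x\,\theta(n,x,G\vec z\,nYx).\]
We write as if $y$ were a single variable; tuples are treated componentwise. By the recursion theorem choose an operation $r$ such that, for $k\in\N$,
\[r\vec z\,k\simeq G\vec z\,\{k\}\ \mathsf{glue}(\{j\mid j\prec k\},\ \lambda j.\,r\vec zj).\]
Induction along $\prec$ shows that $r\vec z\,k$ and $r\vec z\,'k$ are equal functionals whenever $\vec z=_\iota\vec z\,'$. This is where unrestricted induction on accessible parts is needed. A second induction, using $(**)$, gives $\forall x\,\theta(\{k\},x,r\vec z\,kx)$. Hence the functional $\lambda\vec z.\,\mathsf{glue}(\N,\lambda k.\,r\vec z\,k)$ witnesses the validity of $\varphi(n)$.
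\end{proof}

\begin{theorem}\label{mainU}
The theories $\Tz+\UMID$, $\Tz+\UMID_\N$ and $\CA+\BI$ prove the same $\Pi^1_3$ sentences. In particular they have the same proof-theoretic strength.
\end{theorem}
\begin{proof}
By Lemmas~\ref{validCA} and \ref{validBI}, every theorem of $\CA+\BI$ is valid. A $\Pi^1_3$ sentence is equivalent over $\mathcal U$ to $\forall X\exists Y\,q$ with $q$ quantifier-free. If the latter is valid, then $\Tz+\UMID_\N$ proves it, and so proves the original sentence. Theorem~\ref{upper} closes the cycle. All the proof transformations involved are primitive recursive.
\end{proof}

\section{The construction of $\beta$-models with non-uniform fixed points}

Without $\mathsf{lfp}$, a fixed point cannot be used inside the definition of another operator. It can still be used to prove that another operator is total. We exploit this by showing that searches through certain $\beta$-models, when they succeed, can be carried out by operations of $\Tz$ alone.

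Let $\phi_e$ be the $e$-th unary primitive recursive function. Identify $\N$ primitive recursively with the set of \emph{notations}
\[0,\qquad \mathsf{all}(e),\qquad\mathsf{some}(e,k),\qquad\mathsf{test}(b,h),\]
giving number $0$ to the first.

\begin{definition}
A notation $b$ is \emph{present} in a real $S$ if $S_b\ne\emptyset$. Being \emph{ready} in $S$ is defined by cases:
\begin{itemize}
\item $0$ is always ready;
\item $\mathsf{all}(e)$ is ready if every $\phi_e(i)$ is present;
\item $\mathsf{some}(e,k)$ is ready if $\phi_e(k)$ or $\mathsf{some}(e,k+1)$ is present;
\item $\mathsf{test}(b,h)$ is ready if $h\in S_b$.
\end{itemize}
The test has \emph{failed} if $b$ is present and $h\notin S_b$. For a real $Q$, let $\Gamma_Q(S)_a$ be $\HJ(Q\oplus S)$ if $a$ is ready in $S$, and $\emptyset$ otherwise.
\end{definition}

We apply these words to runs of $\Gamma_Q$ through their states. Readiness and failure persist when a run is extended, and a failed test is present in no run. Each step adds the least absent notation that is ready. Hence a ready notation $a$ is present after at most $a+1$ further steps.

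\begin{lemma}[$\Tz$]\label{search}
There is an operation with the following property. If $a$ is present in some run $R$ of $\Gamma_Q$, then on input $Q,a$ it returns $R^{\le a}$.
\end{lemma}
\begin{proof}
For $a\neq0$ and $i\in\N$, define a finite set $C(a,i)$ by
\begin{gather*}
C(\mathsf{all}(e),i)=\{\phi_e(i)\},\qquad C(\mathsf{test}(b,h),i)=\{b\},\\
C(\mathsf{some}(e,k),i)=\{\phi_e(k),\mathsf{some}(e,k+1)\}.
\end{gather*}
For a finite set $A$ with $0\notin A$ and a map $c:A\to\N$, both coded by numbers, put $A_c=\bigcup_{a\in A}C(a,c(a))$.

By the recursion theorem define an operation $s$, with parameter $Q$, on finite sets. If $0\in A$, let $s(A)=\nxt(\emptyset)$. Otherwise form
\[T=\bigcup_{c:A\to\N}s(A_c),\]
let $T^*$ be $T$ extended by $\max A+1$ steps, and put
\[s(A)=T^*\cup\bigcup\{s(A\setminus\{a\})\mid a\in A\text{ is a test which has failed in }T\}.\]
Both unions are formed by join. In particular the second only requires $s(A\setminus\{a\})$ to be a name for the failed tests $a$.

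Fix a run $R$. We claim that if $a_0\in A\cap\dom R$, then $s(A)$ is a run whose domain meets $A$. We use induction on $a_0$ along $\prec_R$, with a side induction on the size of $A$. If $0\in A$ the claim is clear, since $0$ is added at the first step.

Otherwise, as $a_0$ is ready in $R^{<a_0}$, each $A_c$ has an element preceding $a_0$. By the main hypothesis, $T$ is a run whose domain meets every $A_c$. A failed test differs from $a_0$, so the side hypothesis applies to each $s(A\setminus\{a\})$ that is used. Thus $s(A)$ is a run.

If some member of $A$ is ready in $T$, it is present in $T^*$. If some $a\in A$ has failed, the domain of $s(A\setminus\{a\})$ meets $A$. If neither happens, we can choose $c(a)$ for each $a\in A$ so that no member of $C(a,c(a))$ is present in $T$. Then $\dom T$ misses $A_c$, which is impossible. This proves the claim.

The required operation is $s(\{a\})^{\le a}$, which equals $R^{\le a}$ by Lemma~\ref{runs}(1).
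\end{proof}

Now work in $\Tz+\MID_\N$. For a real $Q$, let $R$ be the largest run of $\Gamma_Q$ and $S$ its state. In $R$ a notation is present exactly when it is ready. Consequently $\mathsf{some}(e,0)$ is present if some $\phi_e(k)$ is. In that case some $\phi_e(k)$ precedes it, since otherwise the notations $\mathsf{some}(e,k)$ would form a descending sequence. We call $\mathsf{some}(e,0)$ and $\mathsf{all}(e)$ the \emph{disjunction} and the \emph{conjunction} of the sequence $\phi_e$.

For $b\in\dom R$ put $S^b=Q\oplus\st(R^{<b})$, so that $S_b=\HJ(S^b)$. Let $M(Q)$ consist of the reals computable from some $S^b$.

\begin{lemma}[$\Tz+\MID_\N$]\label{beta}
$M(Q)$ is a countable coded $\beta$-model of $\AC_0$ containing $Q$.
\end{lemma}
\begin{proof}
An enumeration of $M(Q)$ is arithmetical in $Q\oplus R$. The order $\prec_R$ has no last element, because $b$ precedes the conjunction of the constant sequence $b$. For $b\prec_Rc$ we have $S^b\le_TS_b\le_TS^c$. So $M(Q)$ is a Turing ideal closed under $\HJ$, hence a $\beta$-model.

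After merging existential set quantifiers, it is enough to prove choice for a $\Pi^1_1$ formula $\pi$. Suppose $Z\in M(Q)$ and $\forall n\,\exists Y\in M(Q)\,\pi(n,Y,Z)$. Fix $c\in\dom R$ and an index computing $Z$ from $S_c$. There is a primitive recursive $h$ such that, for $b\in\dom R$,
\[h(n,e)\in S_b\iff c\prec_Rb\ \text{ and $e$ computes from $S^b$ a real $Y$ with }\pi(n,Y,Z).\]
Indeed the right side is a $\Pi^1_1$ statement about $S^b$, from which we can read whether $c$ is present and, if so, $Z$.

For each $n$ let $a_n$ be the disjunction of the tests $\mathsf{test}(b,h(n,e))$ over all $b,e$. By hypothesis each $a_n$ is present, and hence so is their conjunction $a$. Thus for each $n$ there are $b\prec_Ra$ and $e$ with $h(n,e)\in S_b$. Choosing the least such pair gives a sequence of witnesses arithmetical in $S^a$. This sequence belongs to $M(Q)$.
\end{proof}

\begin{theorem}\label{mainM}
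The theories $\Tz+\MID$, $\Tz+\MID_\N$ and $\BI+\St$ prove the same sentences of second order arithmetic.
\end{theorem}
\begin{proof}
Since $\Tz$ proves $\BI$, by Theorem~\ref{upper} it remains to prove $\St$ in $\Tz+\MID_\N$. Fix $P$, and call $Y$ a \emph{witness for $n$} if $n\in\HJ(P\oplus Y)$. For $Q\ge_TP$, let $E(Q)$ be the set of numbers having a witness in $M(Q)$. Every set that is $\Sigma^1_2$-definable over $M(Q)$ from $P$ is many-one reducible to $E(Q)$. So we are done if $E(Q)\in M(Q)$ for some $Q\ge_TP$. Assume that this never happens.

Given a real $X$, put
\[D(X)=\{n\mid X_n\ne\emptyset\text{ and $(X_n)^-$ is a witness for }n\},\qquad Q=P\oplus X\oplus D(X).\]
Both are operators of $X$. We have $D(X)\subseteq E(Q)$ and $D(X)\in M(Q)$. By the assumption, some $n\notin D(X)$ has a witness in $M(Q)$.

As in Lemma~\ref{beta}, choose a primitive recursive $h$, independent of $X$, such that $h(n,e)\in S_b$ says that $n\notin D(X)$ and $e$ computes from $S^b$ a witness for $n$. Let $a$ be the disjunction of the tests $\mathsf{test}(b,h(n,e))$ over all $b,n,e$. This fixed notation is present in the largest run $R$ of $\Gamma_Q$, whatever $X$ is.

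By Lemma~\ref{search}, $Z(X)=\st(R^{\le a})$ is therefore given by an operation defined on all reals $X$. It respects equality, since $R^{\le a}$ depends only on the elements of $Q$. Moreover $Z(X)$ computes a witness for some $n\notin D(X)$.

Define an operator $\Delta$ by $\Delta(X)_n=Y^+$, where $Y$ is the witness for $n$ computed from $Z(X)$ with least index, and $\Delta(X)_n=\emptyset$ if there is none. Then for every $X$ there is $n\notin D(X)$ with $\Delta(X)_n\neq\emptyset$.

Finally let $X$ be the state of the largest run of $\Delta$. Each of its nonempty columns holds a witness, so $D(X)$ is the domain of that run. By Proposition~\ref{largest}, $\Delta(X)_n=\emptyset$ for all $n\notin D(X)$. This is a contradiction.
\end{proof}

\begin{cor}
$\Tz+\MID$ proves the consistency of $\AC+\BI$ with parameter-free $\Pi^1_2$-comprehension. Its own consistency is provable in $\CA_0$, and hence in $\Tz+\UMID$.
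\end{cor}
\begin{proof}
Every $\beta$-model satisfies $\BI$ \cite[VII.2]{Sim}, so the first claim follows from $\St$.

The theory $\CA_0$ proves $\AC_0$. It also proves that every real lies in a countable coded $\beta_2$-model, that is, one for which $\Sigma^1_2$ formulas are absolute \cite[VII.6, VII.7]{Sim}. By absoluteness such models satisfy $\AC_0$. A $\beta_2$-model containing $P$ and a complete $\Sigma^1_2(P)$ set also satisfies $\CA(P)$. Thus $\St$ holds. Being $\Pi^1_3$, it holds in every $\beta_2$-model, and any such model therefore satisfies $\BI+\St$. Now apply Theorems~\ref{upper} and \ref{mainU}.
\end{proof}

\subsection*{Conclusions}
For classical $\Tz$, both fixed point principles now have exact counterparts in second order arithmetic, and neither loses strength when restricted to classes of numbers.

It remains open whether the same strengths are reached with intuitionistic logic. A negative translation does not carry over Lemmas~\ref{validBI} and \ref{search}, because they prove by transfinite induction that certain terms are names, and this property need not be stable under double negation.

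\end{document}
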